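\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Un}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\VCat}{\mathcal{V}\text{-}\mathbf{Cat}}
\newcommand{\VMul}{\mathcal{V}\text{-}\mathbf{SymMulticat}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Dwyer-Kan model structure on enriched multicategories]
{The Dwyer-Kan model structure on the category of enriched multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a monoidal model category in which all symmetric multicategories are admissible. We give a necessary and sufficient condition for the Dwyer-Kan model structure on symmetric $\V$-multicategories to exist. The condition holds when $\V$ is right proper and when $\V$ is accessible, and an example shows that it can fail. Neither cofibrant generation nor a cofibrant unit is assumed. The fibrant objects are always the locally fibrant ones; for enriched categories this answers a question of F. Muro.
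\end{abstract}

\maketitle

\section{Introduction}

The arrows of a multicategory have finitely many inputs and one output. When they form objects of a monoidal model category $\V$, multicategories can be compared in two ways. If the set of objects is fixed, one asks that a multifunctor be a weak equivalence on each object of arrows. If the set of objects varies, one asks in addition that it be essentially surjective up to homotopy, and one obtains the Dwyer-Kan equivalences \cite[Definition 12.1]{EM}. The first homotopy theory is a case of the homotopy theory of algebras over a multicategory. This paper determines when the second can be built from the first.

For simplicial sets the Dwyer-Kan model structure on symmetric multicategories is due to Stanculescu \cite{St1}, Cisinski and Moerdijk \cite{CM} and Robertson \cite{Ro}, and it extends Bergner's model structure on simplicial categories \cite{Be}. Caviglia \cite{Ca1}, building on Berger and Moerdijk \cite{BM2}, treated a class of $\V$ which are cofibrantly generated and right proper, with a cofibrant unit and a generating set of intervals. The same four hypotheses appear in the equivariant theory of Bonventre and Pereira \cite{BP}; see also Yau \cite{Ya}.

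For combinatorial $\V$ more is known. Muro \cite{Mu} constructed the model structure on $\V$-categories assuming only the monoid axiom, and Caviglia \cite{Ca2} went on to coloured PROPs under further hypotheses. Muro left open whether the fibrant objects are the locally fibrant ones. This is known in several cases with a cofibrant unit \cite{BM2,St2,Ca2}. Strong \cite{Str} has recently studied the related problem of describing the fibrations between fibrant objects.

Call a symmetric $\V$-multicategory admissible if its algebras inherit a model structure from $\V$. We prove the following.

\medskip
\textbf{Theorem.} (Theorem \ref{main} and Corollary \ref{iff}) \emph{Let $\V$ be a monoidal model category in which every symmetric multicategory is admissible. If $\V$ is right proper, or if $\V$ is accessible, then the category of symmetric $\V$-multicategories admits the Dwyer-Kan model structure. The fibrant objects are the locally fibrant ones, and the fibrations between them are the local fibrations inducing an isofibration on $\pi_0$. The model structure is right proper if and only if $\V$ is, and then this description applies to all fibrations. For accessible $\V$ the admissibility hypothesis is also necessary.}
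\medskip

For right proper $\V$ this removes the other three of the four hypotheses above. For combinatorial $\V$ the existence statement overlaps with \cite{Mu,Ca2}, and the main gain is the description of the fibrant objects and fibrations. The proof applies to $\V$-categories as well, and answers Muro's question affirmatively.

One would like admissibility alone to suffice. It does not. Theorem \ref{criterion} shows that exactly one further condition is needed, a condition of size on $\V$-categories, and Theorem \ref{example} gives a $\V$ in which it fails. We do not know whether cofibrant generation by itself implies this condition.

We keep from \cite{St1} the idea of attaching an equivalence in two stages, first with the objects fixed and then along a full inclusion. In earlier work the two stages were controlled by computing pushouts explicitly. Here both are controlled by mapping into a comma category of presheaves, so that no cell decomposition is needed. The same comma category is used to describe the fibrations.

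Section 2 fixes notation and describes the comma construction. Section 3 contains the main results and their proofs. Section 4 contains the counterexample.

\section{Review of enriched multicategories and monoidal model categories}

In this section $\V$ is a locally small, complete and cocomplete closed symmetric monoidal category with unit $I$.

\subsection{Enriched categories and symmetric multicategories}
By a {\bf multicategory} we mean a symmetric $\V$-multicategory \cite[2.1, 2.2]{EM}, small unless we say otherwise. Its objects of $k$-morphisms are written $M_k(a_1,\dots,a_k;b)$. There is an adjunction
$$E:\VCat\rightleftarrows\VMul:(-)_1,$$
where $E$ regards a $\V$-category as a multicategory with only unary arrows. We write $\MM$ for either $\VMul$ or $\VCat$. In the second case $E$ and $(-)_1$ are the identity functor.

The functor $Ob:\MM\to Set$ is a bifibration and preserves limits and colimits. Its fibre over $S$ is written $\MM(S)$. A function $u:S\to T$ induces an adjunction $u_!:\MM(S)\rightleftarrows\MM(T):u^*$, where $(u^*N)_k(a_1,\dots,a_k;b)=N_k(ua_1,\dots,ua_k;ub)$.

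A map has a property {\bf locally} if all its components on objects of $k$-morphisms have it. A {\bf full inclusion} is a map which is injective on objects and locally an isomorphism. A map which is bijective on objects is called {\bf object-bijective}, and is regarded as a map in a fibre. We write $\Un$ for the $\V$-category with one object and endomorphism object $I$. For $U\in\V$ we write $2_U$ for the $\V$-category on objects $0,1$ freely generated by $U$ in $2_U(0,1)$.

\subsection{A comma construction}\label{comma}
For a small $\V$-category $X$, let $\Ps X$ be the $\V$-category of presheaves $X^{op}\to\V$, with hom objects $[F,G]$ and Yoneda embedding $x\mapsto h_x$. A $\V$-functor $f:X\to Y$ gives $R:Y\to\Ps X$, $Ry=Y(f-,y)$.

Let $\C(f)$ be the comma $\V$-category of the identity of $\Ps X$ and $R$. Its objects are triples $m=(F,y,\varphi)$ with $\varphi:F\to Ry$, and
$$\C(f)(m,m')=[F,F']\times_{[F,Ry']}Y(y,y').$$
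A $\V$-functor $W\to\C(f)$ consists of $\V$-functors $G:W\to\Ps X$ and $g:W\to Y$ and a $\V$-natural transformation $G\to Rg$. In particular $f$ factors as
$$X\longrightarrow\C(f)\longrightarrow Y,\qquad x\mapsto(h_x,fx,h_x\to Rfx).$$
We denote the image of $x$ again by $x$. The Yoneda lemma gives $\C(f)(x,m)\cong F(x)$, so $X\to\C(f)$ is full and faithful.

The construction also applies to a multifunctor $f:M\to N$. Let $\Ps M$ be the category of presheaves on the symmetric monoidal envelope of $M$, whose objects are the finite strings of objects of $M$. Day convolution makes $\Ps M$ a large multicategory. The Yoneda embedding is a multifunctor $h:M\to\Ps M$, and
$$(\Ps M)_k(h_{a_1},\dots,h_{a_k};F)\cong F(a_1,\dots,a_k).$$
Restriction along $f$ is lax symmetric monoidal. Hence we have a multifunctor $R:N\to\Ps N\to\Ps M$, with $Rb(a_1,\dots,a_k)=N_k(fa_1,\dots,fa_k;b)$. Let $\C(f)$ have as objects the triples $(F,b,\varphi:F\to Rb)$ and as objects of $k$-morphisms the pullbacks
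$$(\Ps M)_k(F_1,\dots,F_k;F)\times_{(\Ps M)_k(F_1,\dots,F_k;Rb)}N_k(b_1,\dots,b_k;b).$$
As before, $f$ factors as a full and faithful multifunctor $M\to\C(f)$ followed by the projection to $N$, and $\C(f)_1$ is a comma $\V$-category.

\subsection{Monoidal model categories}\label{mmc}
From now on $\V$ is a monoidal model category \cite[4.2.6]{Ho}; factorizations need not be functorial. Fix a trivial fibration $q:\tilde I\to I$ with $\tilde I$ cofibrant. The unit axiom says that $q\otimes U$ is a weak equivalence for cofibrant $U$. The functors $\V\to\Ho(\V)$ and $\pi_0=\Ho(\V)(I,-):\V\to Set$ are lax symmetric monoidal. So a $\V$-category $X$ has an associated ordinary category $\pi_0X$.

We say that $\pi_0$ is {\bf small} if it is a small colimit of representable functors $\V(U,-)$. The model category $\V$ is {\bf accessible} if it is locally presentable and its two factorizations can be given by accessible functors \cite{HKRS,GKR}. Combinatorial model categories are accessible.

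If $\V$ is accessible, then $\pi_0$ is small. Indeed, let $\Phi$ be an accessible fibrant replacement functor and $D$ a cylinder on $\tilde I$. Then $\pi_0U$ is the coequalizer of $\V(D,\Phi U)\rightrightarrows\V(\tilde I,\Phi U)$. So $\pi_0$ is accessible, and is therefore left Kan extended from a small subcategory.

A multicategory is {\bf admissible} if its algebras in $\V$ have a model structure with objectwise weak equivalences and fibrations. We shall work under the following hypothesis.

\begin{itemize}
\item[(H)] For every set $S$ and every small $\V$-category $X$, the categories $\MM(S)$, $\VCat(S)$ and $\Ps X$ have model structures with weak equivalences and fibrations defined locally (objectwise, for $\Ps X$).
\end{itemize}

These are categories of algebras over multicategories \cite{BM1}, so (H) holds if every multicategory is admissible. For $\MM=\VCat$ it holds whenever $\V$ is combinatorial and satisfies the monoid axiom; see \cite[Section 3]{Mu} and \cite[Section 6]{SS1}.

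We shall use three facts, the first two under (H).

\begin{itemize}
\item[(M1)] If $F\to F'$ is a cofibration and $G\to G'$ a fibration in $\Ps X$, then $[F',G]\to[F,G]\times_{[F,G']}[F',G']$ is a fibration, which is trivial if either given map is.
\item[(M2)] If $F\in\Ps X$ is cofibrant, then $\tilde I\otimes F$ is cofibrant and $q\otimes F$ is a weak equivalence.
\item[(M3)] Let $p:T\to B$ be a fibration in $\V$, and suppose that $B$ is fibrant or that $\V$ is right proper. Let $c:\tilde I\to B$, and let $e\in\Ho(\V)(\tilde I,T)$ lie over the class of $c$. Then $e$ is represented by a lift of $c$.
\end{itemize}

The first two follow by adjunction from the corresponding statements about cotensors, which are computed objectwise \cite[4.2.2, 4.2.7]{Ho}.

For fibrant $B$, (M3) is the homotopy lifting property. For right proper $\V$, take a fibrant replacement $B\to B'$ and factor $T\to B'$ as a weak equivalence $T\to T'$ followed by a fibration. The first case gives a map $\tilde I\to T'\times_{B'}B$ over $B$ representing $e$. Since $T\to T'\times_{B'}B$ is a weak equivalence between fibrant objects of $\V/B$, this map lifts to $T$ up to homotopy over $B$.

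\section{The Dwyer-Kan model structure on $\VMul$}

Recall that a functor $p$ is an {\bf isofibration} if every isomorphism $y\to px$ is the image of an isomorphism with target $x$.

\begin{defn}\label{classes}
Let $f$ be a map in $\MM$.

1. It is a {\bf DK-equivalence} if it is locally a weak equivalence and $\pi_0f_1$ is essentially surjective.

2. It is a {\bf DK-fibration} if it is locally a fibration and $\pi_0f_1$ is an isofibration.

3. It is a {\bf trivial fibration} if it is surjective on objects and locally a trivial fibration.

4. It is a {\bf cofibration} if it has the left lifting property with respect to the trivial fibrations, and a {\bf trivial cofibration} if it is moreover a DK-equivalence.

5. It is a {\bf fibration} if it has the right lifting property with respect to the trivial cofibrations.

We say that $\MM$ {\bf admits the Dwyer-Kan model structure} if it has a model structure whose weak equivalences and trivial fibrations are those of 1 and 3.
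\end{defn}

The cofibrations and fibrations of such a model structure are necessarily those of 4 and 5. All lemmas in this section assume (H). Whatever they say about $\MM$ applies also to $\VCat$.

\begin{lemma}\label{basic}
(1) The DK-equivalences have the two out of three property, are closed under retracts, contain the trivial fibrations, and are preserved by $E$ and $(-)_1$.

(2) A map $f:M\to N$ with $u=Ob(f)$ is a cofibration if and only if $u$ is injective and $u_!M\to N$ is a cofibration in $\MM(Ob(N))$. Every $f$ factors as a cofibration followed by a trivial fibration, and the latter can be taken object-bijective if $u$ is injective. The functor $E$ preserves cofibrations.

(3) An object-bijective map is a trivial cofibration if and only if it has the left lifting property with respect to all local fibrations. Every map factors as an object-bijective trivial cofibration followed by a local fibration. Every fibration is a local fibration.

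(4) Let $A\to B$ be a cofibration and $X\to Y$ a local fibration forming a commutative square with maps $A\to X$ and $B\to Y$. Suppose that $B$ is joined to $B'$ by a zigzag of object-bijective DK-equivalences under $A$ and over $Y$. If there is a map $B'\to X$ under $A$ and over $Y$, then there is such a map $B\to X$.
\end{lemma}

\begin{proof}
(1) The DK-equivalences are the maps which become full, faithful and essentially surjective after change of base to $\Ho(\V)$. The assertions follow from this.

(2) Suppose $u$ is injective, and consider a lifting problem against a trivial fibration $p:X\to Y$. Choose a lift $s$ on objects. What remains is a lifting problem in $\MM(Ob(N))$ for $u_!M\to N$ against the trivial fibration $s^*X\to s^*Ob(p)^*Y$. This proves sufficiency.

For the factorization, write $u=vu'$ with $u'$ injective and $v$ surjective, taking $v$ to be the identity if $u$ is injective, and factor $u'_!M\to v^*N$ in its fibre. The retract argument now shows that cofibrations are injective on objects. Testing against the trivial fibrations of $\MM(Ob(N))$ completes the proof of necessity. Finally, $E$ preserves cofibrations because $(-)_1$ preserves trivial fibrations.

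(3) For an object-bijective map the lift on objects is forced, so every lifting problem reduces to one in a fibre. The factorization of $f$ comes from that of $M\to u^*N$ in $\MM(Ob(M))$. The last assertion follows by the retract argument.

(4) Identify the object sets along the zigzag with one set $T$. Let $u:Ob(A)\to T$, $s:T\to Ob(X)$ and $t:T\to Ob(Y)$ be the given functions. In the model category of objects of $\MM(T)$ under $u_!A$ and over $t^*Y$, the object $B$ is cofibrant and $s^*X$ is fibrant. There is a morphism $B\cong B'\to s^*X$ in the homotopy category, and it is represented by a map.
\end{proof}

The remaining obstruction to a model structure concerns the ways of adding one object to a $\V$-category.

\begin{defn}
An {\bf extension} of a $\V$-functor $f:X\to Y$ is a factorization $X\to W\to Y$ of $f$ in which $Ob(W)=Ob(X)\sqcup\{\ast\}$ and $X\to W$ is a DK-equivalence given by the inclusion on objects. It is {\bf cofibrant} if $X\to W$ is a cofibration. A morphism of extensions is a $\V$-functor under $X$ and over $Y$ which is the identity on objects. Two extensions are {\bf connected} if a zigzag of morphisms joins them.
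\end{defn}

By Lemma \ref{basic}, morphisms of extensions are DK-equivalences, and every extension receives a morphism from a cofibrant one.

\begin{theorem}\label{criterion}
Assume {\rm(H)}. The following are equivalent.

(a) $\MM$ admits the Dwyer-Kan model structure.

(b) $\VCat$ admits the Dwyer-Kan model structure.

(c) For every local fibration $f$ of $\V$-categories there is a set of extensions of $f$ such that every extension of $f$ is connected to one of them.
\end{theorem}

\begin{proof}
We use Lemmas \ref{saturated} and \ref{pushout}, proved below. By Lemma \ref{basic} and the retract argument, a fibration which is a DK-equivalence is a trivial fibration. So the model structure exists if and only if every map factors as a DK-equivalence followed by a fibration.

(a)$\Rightarrow$(b). Factor $Ef$ and apply $(-)_1$. This functor preserves fibrations because $E$ preserves trivial cofibrations.

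(b)$\Rightarrow$(c). Factor $f:X\to Y$ as a DK-equivalence $X\to Z$ followed by a fibration. A cofibrant extension $W$ maps to $Z$ under $X$ and over $Y$. It therefore has a morphism to the extension $v^*Z$, for some function $v:Ob(X)\sqcup\{\ast\}\to Ob(Z)$. There is only a set of these functions.

(c)$\Rightarrow$(b). By Lemma \ref{basic}(3) it suffices to factor a local fibration $f:X\to Y$. Choose a set of cofibrant extensions $W_i$ as in (c). Let $X\to X'$ be the pushout of $\coprod_iX\to\coprod_iW_i$ along the codiagonal. A coproduct of trivial cofibrations is a trivial cofibration, so $X\to X'$ is one by Lemma \ref{pushout}. Factor $X'\to Y$ as an object-bijective trivial cofibration $X'\to Z$ followed by a local fibration. Then $Z\to Y$ is a fibration by Lemma \ref{saturated}.

(b)$\Rightarrow$(a). Given $f:M\to N$, factor $f_1$ as a trivial cofibration $M_1\to B$ followed by a fibration. Let $M'$ be the pushout of $EM_1\to EB$ along $EM_1\to M$. Factor $M'\to N$ as an object-bijective trivial cofibration $M'\to Z$ followed by a local fibration. By Lemma \ref{pushout}, $M\to Z$ is a DK-equivalence. Hence $B\to Z_1$ is an object-bijective DK-equivalence.

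Every cofibrant extension of the fibration $B\to N_1$ retracts onto $B$ over $N_1$, and so maps to $Z_1$. Thus $Z_1\to N_1$ is a fibration by Lemma \ref{saturated}, and $Z\to N$ is a fibration by Lemma \ref{pushout}.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
Assume {\rm(H)}, and suppose that $\V$ is right proper or that $\pi_0$ is small. Then $\MM$ admits the Dwyer-Kan model structure. Moreover:

(1) A map with locally fibrant target is a fibration if and only if it is a DK-fibration. In particular, the fibrant objects are the locally fibrant ones.

(2) The model structure is right proper if and only if $\V$ is. In that case the fibrations are exactly the DK-fibrations.

(3) If $\V$ is combinatorial, so is the model structure.
\end{theorem}

\begin{proof}
The proof rests on Lemmas \ref{isofib}--\ref{full} below. Each of them uses only Lemma \ref{basic} and the lemmas that come after it.

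Condition (c) of Theorem \ref{criterion} follows from Lemma \ref{marked} if $\V$ is right proper, and from Lemma \ref{small} if $\pi_0$ is small. This gives the model structure. The descriptions of the fibrations in (1) and (2) follow from Lemmas \ref{isofib} and \ref{pushout}.

Suppose $\V$ is right proper. Let $p:M\to N$ be a fibration and $g:N'\to N$ a DK-equivalence. The projection $M\times_NN'\to M$ is locally a weak equivalence. Given an object $x$ of $M$, choose an isomorphism $gy\to px$ in $\pi_0N_1$ and lift it to an isomorphism $x'\to x$. Then $(x',y)$ is an object of the pullback whose image is isomorphic to $x$. So $\MM$ is right proper.

Conversely, suppose $\MM$ is right proper. Let $U\to B$ be a fibration and $B'\to B$ a weak equivalence in $\V$. Factor $E2_U\to E2_B$ as a DK-equivalence $E2_U\to Z$ followed by a fibration, and put $U'=Z_1(0,1)$. Pulling back along $E2_{B'}\to E2_B$ shows that $U'\times_BB'\to U'$ is a weak equivalence. The map $U\to U'$ is a weak equivalence between fibrant objects of $\V/B$, so it remains one after pullback to $B'$. Hence $U\times_BB'\to U$ is a weak equivalence.

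Finally, let $\V$ be combinatorial. Then $\MM$ is locally presentable \cite{KL}, \cite[2.2]{St1}. The local fibrations are detected by the maps obtained by placing a generating trivial cofibration of $\V$ freely in one arity. The trivial fibrations are detected in the same way by the generating cofibrations, together with $\emptyset\to E\Un$. By Lemmas \ref{small} and \ref{pushout}, the fibrations are the local fibrations with the right lifting property with respect to the set $E\mathcal{J}$.
\end{proof}

For $\MM=\VCat$, with $\V$ combinatorial and satisfying the monoid axiom, part (1) answers the question raised in the introduction of \cite{Mu}.

\begin{corollary}\label{iff}
Let $\V$ be accessible. Then $\VMul$ admits the Dwyer-Kan model structure if and only if every multicategory is admissible.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{main}. For necessity, let $P$ be a multicategory. We use the following theorem \cite{HKRS,GKR}: an accessible model structure transfers along a right adjoint between locally presentable categories as soon as every map with the left lifting property with respect to the transferred fibrations is a transferred weak equivalence. By the retract argument it is therefore enough to factor each map $w:A\to B$ of $P$-algebras as an objectwise weak equivalence followed by an objectwise fibration.

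Let $\End(B)$ be the endomorphism multicategory of $B$, with objects $Ob(P)$. Let $\End(w)$ be that of $w$, with objects of $k$-morphisms
$$\Big[\bigotimes_iA(a_i),A(b)\Big]\times_{[\bigotimes_iA(a_i),B(b)]}\Big[\bigotimes_iB(a_i),B(b)\Big].$$
There are multifunctors $P\to\End(w)\to\End(B)$. The $0$-morphisms of a multicategory under $P$ form a $P$-algebra, and on $0$-morphisms $\End(w)\to\End(B)$ is $w$. Factor this multifunctor as a DK-equivalence followed by a fibration, and take $0$-morphisms.

It remains to see that a fibration induces fibrations on $0$-morphisms. For $U\in\V$, let $c(U)$ be the one-object multicategory with $U$ in arity $0$, $I$ in arity $1$ and the initial object in the other arities. A map $c(U)\to M$ is an object $b$ together with a map $U\to M_0(\ ;b)$. So $c$ takes trivial cofibrations to trivial cofibrations, and the claim follows.
\end{proof}

For simplicial sets Theorem \ref{main} recovers \cite[Theorem 3.5]{St1}, without using Bergner's theorem. It applies to symmetric spectra with the positive stable model structure, where all multicategories are admissible \cite{PS} and the unit is not cofibrant.

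It also applies to chain complexes over a commutative $\mathbb{Q}$-algebra with the Hurewicz model structure, whose weak equivalences are the chain homotopy equivalences. That monoidal model structure is accessible and all its objects are fibrant \cite{BMR,HKRS}. Admissibility follows from the transfer theorem just quoted and Quillen's path object argument, using the path objects $A\otimes_{\mathbb{Q}}\mathbb{Q}[t,dt]$.

\medskip
We turn to the lemmas. A {\bf marking} of an extension $X\to W\to Y$ is an isomorphism $\alpha:\ast\to x$ in $\pi_0W$ with $x\in Ob(X)$. Every extension has one. The {\bf type} of $(W,\alpha)$ consists of $x$ and the image of $\alpha$ in $\pi_0Y$. Morphisms of extensions induce isomorphisms on $\pi_0$, so markings can be transported along zigzags, and this preserves the type. We write $(W,\alpha)\sim(W',\alpha')$ if some zigzag transports $\alpha$ to $\alpha'$.

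\begin{lemma}\label{isofib}
Let $p:X\to Y$ be a $\V$-functor, and suppose that $Y$ is locally fibrant or that $\V$ is right proper. Then $p$ is a fibration if and only if it is a DK-fibration.
\end{lemma}

\begin{proof}
Let $p$ be a DK-fibration and $(W,\alpha:\ast\to x)$ a marked extension of $p$. Lift the image of $\alpha$ in $\pi_0Y$ to an isomorphism $\beta:x'\to x$ in $\pi_0X$. Let $v:Ob(X)\sqcup\{\ast\}\to Ob(X)$ extend the identity by $v(\ast)=x'$. Then $(v^*X,\beta)$ is a marked extension of the same type, and it maps to $X$. By Lemma \ref{marked} it is connected to $W$. So $p$ is a fibration by Lemma \ref{saturated}, applied with $Z=X$.

Conversely, let $p$ be a fibration and $\delta:y\to px$ an isomorphism in $\pi_0Y$. Let $C$ be the inverse image of $Y$ along the function on $\{0,\ast\}$ given by $0\mapsto px$, $\ast\mapsto y$. Let $C\to C'$ be a fibrant replacement in $\VCat(\{0,\ast\})$, taken to be the identity if $Y$ is locally fibrant. Let $K$ be the full subcategory of $C'$ on $0$, and let $r:\{0,\ast\}\to\{0\}$.

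The map from $K$ to the terminal $\V$-category is a local fibration. It has two marked extensions of the same type, namely $(C',\delta)$ and $(r^*K,1)$. By Lemma \ref{marked} there is an isomorphism $r^*K\cong C'$ in the homotopy category of $\VCat(\{0,\ast\})$ carrying $1$ to $\delta$. Represent the composite $r^*\Un\to r^*K\cong C'$ by a fibration $H'\to C'$ in this model category, with $H'$ weakly equivalent to $r^*\Un$.

By hypothesis $H'\times_{C'}C\to H'$ is a weak equivalence. Let $H$ be a cofibrant replacement of its source. The inclusion $\Un\to H$ of the object $0$ is a trivial cofibration, and $H\to Y$ takes some isomorphism $\ast\to0$ of $\pi_0H$ to $\delta$. A lift $H\to X$ with $0\mapsto x$ provides the required lift of $\delta$.
\end{proof}

The next lemma plays the role of the coherence axiom of \cite{BM2}. Its second step adapts a familiar way of comparing endomorphism objects along a fibration or cofibration; see for example \cite{SS2}.

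\begin{lemma}\label{marked}
Let $p:X\to Y$ be a local fibration of $\V$-categories, and suppose that $Y$ is locally fibrant or that $\V$ is right proper. If two marked extensions of $p$ have the same type, then $(W,\alpha)\sim(W',\alpha')$.
\end{lemma}

\begin{proof}
Write $\C=\C(p)$. For $m\in\C$, let $X[m]$ be the $\V$-category with objects $Ob(X)\sqcup\{\ast\}$ and hom objects taken from $\C$, where $\ast$ stands for $m$. An isomorphism $\alpha:m\to x$ in $\pi_0\C$ makes $X[m]$ a marked extension, which we denote by $(m,\alpha)$.

\emph{Step 1. Every marked extension is equivalent to some $(m,\alpha)$.} By Lemma \ref{makefull} we may assume that $X$ is a full subcategory of $W$. Let $g:W\to Y$ be the structure map. Then $w\mapsto(W(-,w)|_X,gw,g)$ is a $\V$-functor $W\to\C$ under $X$ and over $Y$. It gives a morphism $W\to X[m]$, where $m$ is the image of $\ast$.

\emph{Step 2. Changing the presheaf.} Let $m=(F,y,\varphi)$ and $m'=(F',y,\varphi')$, and let $t:F\to F'$ satisfy $\varphi't=\varphi$. Thus $t$ is an arrow $m\to m'$ of $\C$ over $1_y$. We claim the following.

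\begin{itemize}
\item[(i)] If $t$ is a trivial fibration, $F$ is cofibrant and $\alpha':m'\to x$ is invertible in $\pi_0\C$, then $\alpha't$ is invertible and $(m,\alpha't)\sim(m',\alpha')$.
\item[(ii)] If $t$ is a trivial cofibration, $\varphi'$ is a fibration and $\alpha:m\to x$ is invertible, then $(m,\alpha)\sim(m',\alpha')$ for some $\alpha'$.
\end{itemize}

In the $\V$-category of arrows of $\C$, let $X[t]$ be the full subcategory on the identities of the objects of $X$ and on $\ast=t$. For $z\in Ob(X)$ we have
$$X[t](z,\ast)=\C(z,m),\qquad X[t](\ast,z)=\C(m',z),$$
$$X[t](\ast,\ast)=\C(m,m)\times_{\C(m,m')}\C(m',m').$$
Source and target are $\V$-functors $\sigma:X[t]\to X[m]$ and $\tau:X[t]\to X[m']$ under $X$. Their composites to $Y$ agree.

In case (i), let $n=(G,y_n,\psi)$ be $m$ or an object of $X$. The map $t_*:\C(n,m)\to\C(n,m')$ is a pullback of $[G,F]\to[G,F']$. This is a trivial fibration, by (M1) or by the Yoneda lemma. So $\tau$ is locally a trivial fibration. Hence $\alpha'$ lifts to a marking of $X[t]$, which $\sigma$ takes to $\alpha't$.

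In case (ii), let $n=(G,y_n,\psi)$ be $m'$ or an object of $X$. Then $\psi$ is a fibration; for objects of $X$ this holds because $p$ is a local fibration. The map $t^*:\C(m',n)\to\C(m,n)$ is a pullback of
$$[F',G]\longrightarrow[F,G]\times_{[F,Ry_n]}[F',Ry_n],$$
which is a trivial fibration by (M1). So $\sigma$ is locally a trivial fibration. Lift $\alpha$ along $\sigma$ and apply $\tau$.

\emph{Step 3. Comparison.} Let $(m,\alpha)$ and $(m',\alpha')$ have the same type, with $m=(F,y,\varphi)$ and $m'=(F',y,\varphi')$. By (ii) and then (i), we may assume that $\varphi,\varphi'$ are fibrations and that $F,F'$ are cofibrant.

The isomorphism $\beta=\alpha'^{-1}\alpha\in\pi_0\C(m,m')$ lies over $1_y$, and $\C(m,m')\to Y(y,y)$ is a fibration by (M1). By (M3), $\beta$ is represented by a map $\tilde I\to\C(m,m')$ lying over $\tilde I\to I\to Y(y,y)$. Such a map amounts to a map $b:\tilde I\otimes F\to F'$ with $\varphi'b=\varphi(q\otimes F)$. Factor $(q\otimes F,b)$ as
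$$\tilde I\otimes F\overset{j}\longrightarrow G\overset{(s,s')}\longrightarrow F\times_{Ry}F',$$
a trivial cofibration followed by a fibration. Put $n=(G,y,\varphi s)$. Both $s$ and $s'$ are fibrations. By (M2), $G$ is cofibrant and $s$ is a trivial fibration.

The map $j$, together with $\tilde I\to I\to Y(y,y)$, defines $\iota\in\pi_0\C(m,n)$ with $s\iota=1$ and $s'\iota=\beta$. By (i), $\alpha s$ is invertible in $\pi_0\C$, hence so is $s$. Therefore $s'=\beta s$ is invertible in $\pi_0\C$. It follows that for each $z\in Ob(X)$ the map
$$s'(z):G(z)=\C(z,n)\longrightarrow\C(z,m')=F'(z)$$
is invertible in $\Ho(\V)$. So $s'$ is a trivial fibration too. Two applications of (i) give
$$(m,\alpha)\sim(n,\alpha s)=(n,\alpha's')\sim(m',\alpha').\qedhere$$
\end{proof}

The set $\mathcal{J}$ in the next lemma is modelled on the generating intervals of \cite[Section 4]{Mu}.

\begin{lemma}\label{small}
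Suppose that $\pi_0$ is small. There is a set $\mathcal{J}$ of trivial cofibrations $K\to\tilde H$ of $\V$-categories with the following properties. If $p:X\to Y$ is a local fibration, every extension of $p$ is connected to the pushout $X\sqcup_K\tilde H$ determined by some commutative square from a member of $\mathcal{J}$ to $p$. If $p$ has the right lifting property with respect to $\mathcal{J}$, it is a fibration.
\end{lemma}

\begin{proof}
Write $\pi_0=\colim_d\V(U_d,-)$ over a small category. This has two consequences.

First, there is a set of pairs $(U,e)$ with $e\in\pi_0U$ such that every element of every $\pi_0T$ is the image of one of the $e$ under a map $U\to T$.

Second, for any $U$ and any $e,e'\in\pi_0U$, there is a set of maps out of $U$ identifying $e$ and $e'$ such that every map identifying them factors through one in the set. Indeed, represent $e$ and $e'$ by maps $U_d\to U$ and $U_{d'}\to U$. A map $U\to T$ identifies them exactly when the two composites extend to a cocone on some finite zigzag of objects $U_c$ from $U_d$ to $U_{d'}$. For each zigzag this says that $U\to T$ factors through a certain finite colimit.

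Take two pairs $(U,e)$ and $(U',e')$ from the first set. Let $G$ be the free $\V$-category on $\{0,\ast\}$ with generators $U$ in $G(\ast,0)$ and $U'$ in $G(0,\ast)$. From the sets of the second kind choose $G(0,0)\to T$ identifying $ee'$ with $1$, and $G(\ast,\ast)\to T'$ identifying $e'e$ with $1$. Let $H$ be obtained from $G$ by freely attaching $T$ and $T'$ along these maps.

We obtain a set of $\V$-categories $H$ with $\ast\cong0$ in $\pi_0H$. By construction, any two objects of a $\V$-category $W$ which are isomorphic in $\pi_0W$ are the images of $0$ and $\ast$ under some map $H\to W$. For each $H$, let $K$ be the full subcategory on $0$. Factor $K\to H$ as a cofibration $K\to\tilde H$ followed by an object-bijective trivial fibration. These cofibrations are trivial, and they form $\mathcal{J}$.

Let $W$ be an extension of $p$. By Lemma \ref{makefull} we may assume that $X$ is full in $W$. Choose $H\to W$ with $0\mapsto x\in Ob(X)$ and $\ast\mapsto\ast$. Then $K$ maps into $X$. By Lemma \ref{pushout}, $X\sqcup_K\tilde H$ is an extension, and it has a morphism to $W$. If $p$ lifts against $\mathcal{J}$, all these pushouts retract onto $X$ over $Y$, and Lemma \ref{saturated} applies with $Z=X$.
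\end{proof}

\begin{lemma}\label{makefull}
Every extension of a local fibration $p:X\to Y$ is connected to an extension $W'$ for which $X\to W'$ is a full inclusion.
\end{lemma}

\begin{proof}
We may start from a cofibrant extension $W$. Let $u:Ob(X)\to Ob(W)$ be the inclusion. By Lemma \ref{restrict}, $X\to u^*W$ is an object-bijective trivial cofibration. By Lemma \ref{basic}(3) it has a retraction over $Y$. Let $X\to W'$ be the pushout of $u^*W\to W$ along this retraction. It is a full inclusion by Lemma \ref{full}. Thus $W'$ is an extension and $W\to W'$ is a morphism of extensions.
\end{proof}

\begin{lemma}\label{saturated}
Let $f:X\to Y$ be the composite of a DK-equivalence $X\to Z$, injective on objects, and a local fibration $Z\to Y$ of $\V$-categories. Suppose that every extension of $f$ is connected to one which maps to $Z$ under $X$ and over $Y$. Then $Z\to Y$ is a fibration.
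\end{lemma}

\begin{proof}
Trivial cofibrations are stable under pushout by Lemma \ref{pushout}. So it suffices to show that every trivial cofibration $Z\to Z'$ over $Y$ has a retraction over $Y$.

Let $z$ be an object of $Z'$ not in $Z$. The full subcategory of $Z'$ on $Ob(X)\sqcup\{z\}$ is an extension of $f$. Choose a morphism into it from a cofibrant extension $W_z$. By the hypothesis and Lemma \ref{basic}(4), $W_z$ also maps to $Z$ under $X$ and over $Y$.

Let $Z\to Z''$ be the pushout of $\coprod_zX\to\coprod_zW_z$ along $\coprod_zX\to Z$. It is a trivial cofibration. The maps $W_z\to Z'$ induce an object-bijective DK-equivalence $Z''\to Z'$ under $Z$ and over $Y$. The maps $W_z\to Z$ induce a retraction $Z''\to Z$ over $Y$. Lemma \ref{basic}(4) now gives a retraction of $Z\to Z'$ over $Y$.
\end{proof}

\begin{lemma}\label{pushout}
The trivial cofibrations of $\MM$ are stable under pushout. A map $p$ of $\MM$ is a fibration if and only if it is a local fibration and $p_1$ is a fibration of $\V$-categories.
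\end{lemma}

\begin{proof}
Let first $i:A\to B$ be a trivial cofibration of $\V$-categories, with $u=Ob(i)$. As in \cite[Lemma 3.6]{St1}, we push out $Ei$ along the two factors of $A\to u^*B\to B$ in turn. The first factor is an object-bijective trivial cofibration by Lemma \ref{restrict}, so its pushout is one by Lemma \ref{basic}. The pushout of the second is a full inclusion by Lemma \ref{full}. Every new object comes from $B$, and so is isomorphic in $\pi_0$ to an old one. Hence every pushout of $Ei$ is a trivial cofibration.

Now let $j:M\to N$ be any trivial cofibration. Factor $j_1$ as a trivial cofibration $i:M_1\to B$ followed by an object-bijective trivial fibration. Let $M\to M'$ be the pushout of $Ei$ along $EM_1\to M$. By the first paragraph, $M'\to N$ is an object-bijective DK-equivalence. Factor it as an object-bijective trivial cofibration $M'\to M''$ followed by a trivial fibration. Then $j$ is a retract of $M\to M'\to M''$.

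Thus every trivial cofibration is a retract of the composite of a pushout of some $Ei$ and an object-bijective trivial cofibration. Both assertions follow from this and Lemma \ref{basic}.
\end{proof}

Versions of the next lemma are \cite[Lemma 3.7]{St1}, the interval cofibrancy theorem of \cite{BM2}, and the results of \cite[Section 7]{Mu}. Their proofs analyse free constructions or cell attachments.

\begin{lemma}\label{restrict}
If $i:A\to B$ is a cofibration of $\V$-categories and $u=Ob(i)$, then $A\to u^*B$ is a cofibration.
\end{lemma}

\begin{proof}
Factor $A\to u^*B$ in $\VCat(Ob(A))$ as a cofibration $A\to Z$ followed by a trivial fibration. Let $f:Z\to B$ be the composite. For each object $b$ of $B$ not in $A$, choose a trivial fibration $\varphi_b:F_b\to Rb$ in $\Ps Z$ with $F_b$ cofibrant. Let $D$ be the full subcategory of $\C(f)$ on the objects of $Z$ and the objects $(F_b,b,\varphi_b)$.

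For every object $(F,b,\varphi)$ of $D$, the presheaf $F$ is representable or cofibrant, and $\varphi$ is a trivial fibration. Each component of the projection $D\to B$ is a pullback of a map $[F,F']\to[F,Rb']$. It is therefore a trivial fibration, by the Yoneda lemma or (M1).

So $D\to B$ is an object-bijective trivial fibration, and it has a section under $A$. Since $Z$ is full in $D$, this section restricts to a section of $Z\to u^*B$ under $A$. Hence $A\to u^*B$ is a retract of $A\to Z$.
\end{proof}

The last lemma needs no model structure. It goes back to \cite[Proposition 5.2]{FL}. Enriched versions, proved by describing the pushout, are \cite[Lemma 3.9]{St1} and \cite[Proposition 3.1]{St2}; see also \cite{Ca1,Ca2}.

\begin{lemma}\label{full}
Let $i:A\to B$ be a full inclusion of $\V$-categories and $a:EA\to M$ a map in $\MM$. Then the pushout $j:M\to N$ of $Ei$ along $a$ is a full inclusion.
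\end{lemma}

\begin{proof}
The map $j$ is injective on objects. Let $g:B\to N_1$ be the other map into the pushout. Let $G:B\to(\Ps M)_1$ be the left Kan extension of $ha$ along $i$. As $i$ is a full inclusion, we can arrange that $Gi=ha$.

By the universal property of $G$, the transformation $ha\to Rja=Rgi$ extends to a transformation $G\to Rg$. This defines a map $EB\to\C(j)$ over $N$ which agrees on $EA$ with the canonical map $M\to\C(j)$. We obtain a section $s:N\to\C(j)$ of the projection such that $sj$ is the canonical map. For objects $a_1,\dots,a_k,b$ of $M$, the map
$$N_k(ja_1,\dots,ja_k;jb)\overset{s}\longrightarrow\C(j)_k(a_1,\dots,a_k;b)\cong M_k(a_1,\dots,a_k;b)$$
is then a two-sided inverse of the corresponding component of $j$.
\end{proof}

\section{Admissibility alone is not sufficient}

We show that condition (c) of Theorem \ref{criterion} can fail. The example is a category of small presheaves \cite{DL} in which one object has a proper class of germs. It was suggested by Waterhouse's example of a presheaf with no associated flat sheaf \cite{Wa}.

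\begin{theorem}\label{example}
There is a monoidal model category $\V$, with all objects cofibrant and all multicategories admissible, such that neither $\VCat$ nor $\VMul$ admits the Dwyer-Kan model structure.
\end{theorem}

\begin{proof}
Fix a field $\Bbbk$. Below, $S$ and $T$ are finite sets of ordinals and $\beta,\gamma,\delta,\lambda$ are ordinals.

\emph{Step 1. The monoidal category.} Let $\A$ be the $\Bbbk$-linear category with a zero object and objects $e_S$ and $b_{\gamma,S}$. There are no nonzero maps from an object indexed by $T$ to one indexed by $S$ unless $S\subset T$. If $S\subset T$, put
$$\A(e_T,e_S)=\Bbbk\cdot1,\qquad\A(b_{\delta,T},b_{\gamma,S})=\begin{cases}\Bbbk\cdot1&\text{if }\gamma\leq\delta,\\0&\text{otherwise},\end{cases}$$
$$\A(e_T,b_{\gamma,S})=\bigoplus_{\beta\in T,\ \beta\geq\gamma}\Bbbk\cdot f_\beta,\qquad\A(b_{\delta,T},e_S)=0.$$
The symbols $1$ are neutral for composition. The rules
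$$e_S\otimes e_T=e_{S\cup T},\qquad e_S\otimes b_{\gamma,T}=b_{\gamma,T}\otimes e_S=b_{\gamma,S\cup T},\qquad b_{\gamma,S}\otimes b_{\delta,T}=0$$
make $\A$ strict symmetric monoidal with unit $e_\emptyset$. On maps, the symbols $1$ are neutral for $\otimes$ whenever the target is not zero.

For a linear presheaf $M$ on $\A$ write $M(S)=M(e_S)$ and $M_\gamma(S)=M(b_{\gamma,S})$. These are covariant in $S$ and $\gamma$, and $f_\beta$ gives a map $M_\beta(S)\to M(S)$ for $\beta\in S$. Let $\V_\lambda$ consist of the presheaves for which all the maps
\begin{equation}\label{stable}
M_{\min(\gamma,\lambda)}(S\cap\lambda)\to M_\gamma(S),\qquad M(S\cap\lambda)\oplus\bigoplus_{\beta\in S\setminus\lambda}M_\beta(S)\to M(S)
\end{equation}
are bijective. Since the sums are finite, $\V_\lambda$ is closed under small objectwise limits and colimits.

Let $\A_\lambda$ be the small full subcategory of $\A$ given by $S\subset\lambda$ and $\gamma\leq\lambda$. The presheaves represented by objects of $\A_\lambda$ lie in $\V_\lambda$, and a map in $\V_\lambda$ is invertible if it is so on $\A_\lambda$. Hence left Kan extension identifies $\V_\lambda$ with the category of linear presheaves on $\A_\lambda$. The $\V_\lambda$ therefore increase with $\lambda$. Their union $\V$ is locally small, complete and cocomplete, and it is symmetric monoidal under Day convolution.

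If $a\in\A_\lambda$ and $M\in\V_\lambda$, then $M(a\otimes-)$ satisfies \eqref{stable}. Small limits of such presheaves provide internal homs, so $\V$ is closed. We identify objects of $\A$ with the presheaves they represent.

\emph{Step 2. The weak equivalences.} For $M\in\V$ put
$$t_\gamma M=\colim_S\Big(M_\gamma(S)\Big/\sum_{\delta<\gamma}\mathrm{im}\,M_\delta(S)\Big),\qquad t_\infty M=\colim_S\Big(M(S)\Big/\sum_{\beta\in S}\mathrm{im}\,M_\beta(S)\Big).$$
If $M\in\V_\lambda$, the colimits may be taken over $S\subset\lambda$, and $t_\gamma M=0$ for $\gamma>\lambda$. These functors preserve colimits. Call a map a weak equivalence if all of them invert it.

On representables $t_\infty e_S=\Bbbk$ and $t_\gamma b_{\gamma,S}=\Bbbk$, and all other values are zero. Checking on representables, we obtain natural isomorphisms
$$t_\infty(M\otimes M')\cong t_\infty M\otimes t_\infty M',$$
$$t_\gamma(M\otimes M')\cong(t_\gamma M\otimes t_\infty M')\oplus(t_\infty M\otimes t_\gamma M').$$
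So weak equivalences are stable under tensor products and pushouts.

Define $LM\in\V$ by $LM(S)=t_\infty M$ and $(LM)_\gamma(S)=t_\gamma M$. Enlarging $S$ acts as the identity, while increasing $\gamma$ and the $f_\beta$ act as zero. The natural map $\eta:M\to LM$ is a reflection onto the presheaves of this form. It is a weak equivalence, and the weak equivalences are the maps inverted by $L$.

Call $w:M\to M'$ {\bf dense} if every element of $M'(S)$ or $M'_\gamma(S)$ lies in the image of $w$ after $S$ is enlarged. Then $w$ is dense if and only if all $t_\gamma w$ and $t_\infty w$ are surjective. Necessity is clear. For sufficiency, enlarge $S$ so that a given element of $M'_\gamma(S)$ is the sum of an element from $M$ and finitely many elements from the $M'_\delta(S)$ with $\delta<\gamma$. Transfinite induction on $\gamma$ then deals with all the $M'_\gamma$, and the same argument deals with $M'(S)$. In particular weak equivalences are dense.

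\emph{Step 3. The model structure.} Call a subpresheaf {\bf closed} if it contains every element which falls into it after $S$ is enlarged. The inclusion of a closed subpresheaf has the unique right lifting property with respect to dense maps.

Given $w:M\to M'$, let $J$ be the image of $(w,\eta):M\to M'\oplus LM$ and let $\bar J$ be its closure. We check that $\bar J\in\V$. The quotient $Q=(M'\oplus LM)/J$ lies in some $\V_\lambda$. The decompositions \eqref{stable} of $Q$ are compatible with enlarging $S$. Hence the elements of $Q$ which vanish after $S$ is enlarged form a subpresheaf in $\V_\lambda$. Its inverse image is $\bar J$.

The map $M\to\bar J$ is dense, and its composite with $\bar J\to LM$ is $\eta$. It is therefore both surjective and injective on each $t_\gamma$ and on $t_\infty$, so it is a weak equivalence. Both $\bar J\to M'\oplus LM$ and $M'\oplus LM\to M'$ have the unique right lifting property with respect to weak equivalences.

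Declare every map a cofibration, and let the fibrations be the maps with the right lifting property with respect to weak equivalences. We have just factored every map as a weak equivalence followed by a fibration. By the retract argument, lifts against fibrations are unique. A fibration which is a weak equivalence lifts against itself, and so is invertible. Thus $\V$ is a model category. It is monoidal by Step 2.

Let $A\to B$ be a map of algebras over a multicategory $P$. Factor it objectwise as a weak equivalence $A\to C$ followed by a fibration. The maps
$$P_k(a_1,\dots,a_k;a)\otimes\bigotimes_iA(a_i)\longrightarrow P_k(a_1,\dots,a_k;a)\otimes\bigotimes_iC(a_i)$$
are weak equivalences. Unique lifting therefore gives $C$ an algebra structure for which both factors are algebra maps. For the same reason, objectwise lifts in squares of algebras are algebra maps. So $P$ is admissible, with every map of algebras a cofibration.

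\emph{Step 4. A proper class of extensions.} Let $Y$ be the one-object $\V$-category whose endomorphism monoid is the square-zero extension $\Lambda=e_\emptyset\oplus b_{0,\emptyset}$. Thus $\Lambda(S)=\Bbbk\oplus\bigoplus_{\beta\in S}\Bbbk f_\beta$. The unit $f:\Un\to Y$ is a local fibration, because $e_\emptyset$ is closed in $\Lambda$.

For each ordinal $\beta$ let $H_\beta$ have objects $0,\ast$ and
$$H_\beta(0,0)=H_\beta(\ast,\ast)=e_\emptyset,\qquad H_\beta(0,\ast)=H_\beta(\ast,0)=e_{\{\beta\}},$$
with all compositions given by the maps $1$. Since $1:e_{\{\beta\}}\to e_\emptyset$ is a weak equivalence, $H_\beta$ is weakly equivalent in $\VCat(\{0,\ast\})$ to the $\V$-category all of whose hom objects are $I$. So $\Un\to H_\beta$ is a DK-equivalence. Map $H_\beta(0,\ast)$ to $\Lambda$ by $1+f_\beta$, and $H_\beta(\ast,0)$ by $1-f_\beta$. As $(1+f_\beta)(1-f_\beta)=1$, this makes $H_\beta$ an extension of $f$.

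To an extension $W$ of $f$ associate the union over $S$ of the images of $W(0,\ast)(S)$ in $\Lambda(S)$. Morphisms of extensions are locally dense, so connected extensions give the same union. For $H_\beta$ the union is the line spanned by $1+f_\beta$. Hence no two of the $H_\beta$ are connected. Condition (c) fails, and Theorem \ref{criterion} completes the proof.
\end{proof}

\end{document}
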